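\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\hP{\widehat{\mathbb{P}}}
\def\hE{\widehat{\mathbb{E}}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ind{\mathbf{1}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\bQ{\mathbf{Q}}
\def\bM{\mathbf{M}}
\def\bO{\mathbf{O}}
\def\bL{\mathbf{L}}
\def\tl{\widetilde\lambda}
\def\li{\lambda_\infty}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Ancestral lineages across the critical speed\\ of a gradual environmental change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

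\begin{abstract}
We consider a logistic birth-death-diffusion model, with carrying capacity $K$, for a population tracking a moving optimum. Calvez, Henry, M\'el\'eard and Tran proved that below the critical speed, at equilibrium and over a fixed time, the reversed lineage of a sampled individual converges to an Ornstein-Uhlenbeck process. We determine the lineage for every speed, conditionally on survival up to an arbitrarily late time, and without stationarity. The Ornstein-Uhlenbeck description holds in total variation up to and including the critical speed. Beyond that speed it fails, and we give the law that replaces it. In all cases, if $\lambda$ is the growth rate at low density, which may depend on $K$, the approximation holds over the last $L$ units of time if and only if $L=o(K+K^2\lambda^2)$. At the critical speed the horizon is therefore $K$, although the population is then conditioned on surviving far longer than its natural lifetime.
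\end{abstract}

\noindent Keywords: individual-based model, ancestral path, spine, critical speed, conditioning on survival, Poisson representation.

\section{Introduction}

A population that follows a moving optimum pays for its delay with a loss of fitness, and it cannot persist if the optimum moves too fast \cite{BL}. Near this tipping point, and past it, the populations that can be observed are those that happened to survive. We ask where their members come from.

We use the model of Calvez, Henry, M\'el\'eard and Tran \cite[Section 2.1]{CHMT}, in the frame of the optimum. Traits move as independent copies of $\sigma B_t-\sigma ct$, where $\sigma>0$ is fixed, $c\ge0$ is the speed and $B$ is a Brownian motion. In a population of size $N$, an individual with trait $x$ produces a copy of itself at rate $1$ and dies at rate $x^2/2+(N-1)/K$. Let $Z_t$ be the counting measure of the traits at time $t$ and $N_t$ its mass. Put
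\[
\lambda=1-\frac{c^2}2-\frac\sigma2,\qquad F=\mathcal N(-c,\sigma).
\]
When $\lambda>0$, the large population limit of $Z/K$ has the equilibrium $\lambda F$. For $\sigma<2$, $\lambda$ vanishes at the critical speed $c^*=\sqrt{2-\sigma}$.

On $\{N_T>0\}$, choose an individual uniformly at time $T$, and let $\widehat Y^K_s$ be the trait of its ancestor at time $T-s$. The main theorem of \cite{CHMT} says that if $\lambda>0$ and $T$ are fixed and $Z_0/K\to\lambda F$, then $\widehat Y^K$ converges weakly to the solution of
\begin{equation}\label{OU}
d\widehat Y_s=-\sigma\widehat Y_s\,ds+\sigma\,dB_s,\qquad \widehat Y_0\sim F.
\end{equation}
Here we observe $\widehat Y^K$ on $[0,L]$, and we let $c$, $Z_0$, $T$ and $L$ all depend on $K$, subject to the following assumption.

\medskip\noindent\textbf{(H)} As $K\to\infty$, $c$ has a finite limit, so that $\lambda\to\li$. The measure $Z_0$ is deterministic, with $1\le N_0\le C_0K$ and $Z_0([-C_0,C_0])\ge N_0/C_0$ for some constant $C_0$. Moreover $T-L\to\infty$ and, if $\li<0$, $N_0e^{\lambda T}\to0$.

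\medskip
A single founder is allowed. The conditions on $T$ serve to forget the initial state, and there is no upper bound on $T$.

We now define the limit law $\bL$. If $\li\ge0$, it is the law of \eqref{OU}. If $\li<0$, it is that law weighted by $\omega/\E[\omega]$, where
\begin{equation}\label{omega}
\omega=\int_0^1\exp\Big(-2\int_0^\infty f^u_s(\widehat Y_s)\,ds\Big)du,
\end{equation}
and $f^u$ is the bounded nonnegative solution of
\begin{equation}\label{KPP}
\partial_sf=Af-f^2,\quad f_0=u,\qquad\text{with}\quad A=\tfrac{\sigma^2}2\partial_x^2-\sigma c\,\partial_x+1-\tfrac{x^2}2 .
\end{equation}
Thus $1-f^u_s(x)$ is the mean of $(1-u)^{N_s}$ for the process without competition started from $\delta_x$. Finally, set
\[
\e=\frac1{\sqrt K+K|\lambda|}.
\]

\begin{thm}\label{main}
Assume \emph{(H)}. Let $d_K$ be the total variation distance on $C([0,L],\R)$ between $\bL$ and the law of $\widehat Y^K$ given $N_T>0$. If $L\e^2\to\ell\in[0,\infty]$, then
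\[
C^{-1}(1\wedge\sqrt\ell)\le\liminf_{K\to\infty}d_K\le\limsup_{K\to\infty}d_K\le C(1\wedge\sqrt\ell),
\]
where $C$ depends only on $\sigma$, $\lim c$ and $C_0$. In particular,
\[
d_K\to0\quad\text{if and only if}\quad L=o(K+K^2\lambda^2).
\]
\end{thm}

\begin{cor}\label{cor}
Under \emph{(H)}, the total variation distance on $[0,L]$ between the conditioned lineage and the process \eqref{OU} tends to $0$ if and only if $\li\ge0$ and $L=o(K+K^2\lambda^2)$.
\end{cor}

So the persistence condition $c<c^*$ is not needed for \eqref{OU}: the exact condition is $\lim c\le c^*$. The horizon is $K$ in the window $|c-c^*|\lesssim K^{-1/2}$, and it grows like $K^2(c-c^*)^2$ on both sides of this window. Past the critical speed, the weight $\omega$ favours lineages whose side branches died out. The theorem gives the order of $d_K$. We do not identify its limit when $\ell>0$.

\medskip
Let us outline the proof. The competition cannot be frozen as in \cite{CHMT}, since near $c^*$ the population size remains random and survival can be very unlikely. We keep it in an exact many-to-one formula, where the spine is an Ornstein-Uhlenbeck process and the other individuals enter through a Feynman-Kac weight. We then construct a function that is harmonic for this weight up to a relative error $\e^2$. Its leading term is given by a Wright-Fisher diffusion and does not involve the trait of the spine. The corrections do, at order $\e$. The lineage therefore feels an extra drift of order $\e$, which becomes visible after a time $\e^{-2}$.

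The process \eqref{OU} was also found, at the macroscopic level, by Forien, Garnier and Patout \cite{FGP}. The theorem of \cite{CHMT} was extended to jump mutations in \cite{HMT} and to non-stationary macroscopic dynamics in \cite{DB}, in both cases for a fixed time and a population of order $K$. Exact spinal constructions with interactions are due to Bansaye \cite{B}; see also \cite{M,Ku}. Without competition, Collet, M\'el\'eard and San Mart\'in \cite{CMS} obtained Yaglom limits and $Q$-processes for critical and subcritical trait-structured processes, and critical multitype lineages are studied in \cite{BCMW}. The window $K^{-1/2}$ is classical for the unstructured logistic process \cite{Fo}. A different finite-population effect, for small $\sigma$, is investigated in \cite{HFOC}. We borrow three tools: the Poisson representation \cite{GC,AS}, the Laplace duality of logistic diffusions \cite{HW}, and perturbed test functions \cite{PSV}. The forms we need are proved below.

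Section \ref{s2} states estimates on the conditioned population, which are proved in the appendices, and introduces the spine. Section \ref{s3} constructs the almost harmonic function. Section \ref{s4} proves Theorem \ref{main}, and Remark \ref{rem} there recovers the theorem of \cite{CHMT}.

\section{The population process and its spine in the moving framework}\label{s2}

Throughout, (H) holds and $K$ is large. The positive constants $C,\gamma$ and those implied by $\lesssim$ and $\asymp$ depend only on $\sigma$, $\lim c$, $C_0$ and the integer exponents involved. We write $\|\cdot\|$ for the supremum norm. We use twice that a positive solution of $\varrho'\le a_1\varrho-a_2\varrho^2+a_3$, with $a_2,a_3>0$, satisfies
\begin{equation}\label{ric}
\varrho(t)\lesssim\frac{(a_1)_+}{a_2}+\frac{a_3}{|a_1|+\sqrt{a_2a_3}}+\frac{\varrho(0)}{1+a_2\varrho(0)t}.
\end{equation}
Indeed, its excess $x$ over the positive root of the quadratic satisfies $x'\le-a_2x^2$ while $x>0$.

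\subsection{The mean semigroup}

Let $h(x)=\sqrt2\exp\big(c^2/\sigma-(x-c)^2/(2\sigma)\big)$. Then $Ah=\lambda h$ and $hF=\pi:=\mathcal N(0,\sigma/2)$. Let $P_r$ be the semigroup of $\cL=\frac{\sigma^2}2\partial_x^2-\sigma x\partial_x$, which is reversible for $\pi$. The semigroup of $A-\lambda$ is $S_rf=hP_r(f/h)$, and it preserves $F$. With $z=e^{-\sigma r}$, its kernel is a constant multiple of
\[
\frac1{\sqrt{1-z^2}}\exp\Big(-\frac{(1+z^2)(x^2+x'^2)-4zxx'}{2\sigma(1-z^2)}+\frac{c(x-x')}\sigma\Big).
\]
Differentiating in $z\in[0,1/2]$, and using $\|S_r1\|\le e^{(1-\lambda)r}$ for small $r$, we get
\begin{equation}\label{gap}
\|S_rf-\la F,f\ra h\|\lesssim e^{-\sigma r}\|f\|\qquad(r\ge0).
\end{equation}
Put $b=\la\pi,h\ra$ and $g=h-b$. Since $(P_rg)'=e^{-\sigma r}P_rg'$,
\begin{equation}\label{Pg}
|(P_rg)'|\lesssim e^{-\sigma r},\qquad |P_rg(x)|+|\cL P_rg(x)|\lesssim e^{-\sigma r}(1+|x|).
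\end{equation}
Call \emph{bump} a function $a_1e^{-a_2(x-x_0)^2}$ with $a_1,a_2>0$ and $x_0\ge0$. Gaussian integration shows that $P_r$ maps bumps to bumps and that
\[
\sigma\,\partial_x\log S_r1=-x\tanh(\sigma r)+c\big(1-1/\cosh(\sigma r)\big).
\]
So $h$ and $S_r1$, $r>0$, are bumps. Every bump has a positive derivative on $I=[-2,-1]$.

\subsection{The population conditioned on survival}

Set
\[
H_t=\la Z_t,h\ra,\qquad \Omega_t=1+\frac{N_t}K+\frac{N_t}{1+H_t},\qquad p_t=\P(N_t>0),
\]
\[
n=K(\lambda_++\e),\qquad n_t=n+\frac K{1+t}.
\]
Note that $H_t\lesssim N_t$, $N_0\lesssim H_0$, $1/K\lesssim\e$ and $n\gtrsim1$. The first three lemmas below compare expectations with each other, uniformly in $t\ge0$. They are therefore informative however small $p_t$ may be.

\begin{lem}\label{ratio}
For integers $j,k\ge0$, uniformly in $\theta\in[0,1]$,
\[
\E\big[N_t\Omega_t^j(1+\theta H_t)^{-k}\big]\lesssim\E\big[H_t(1+\theta H_t)^{-k}\big].
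\]
Moreover $\E[\Omega_t^j;N_t>0]\lesssim p_t$, and $p_t\lesssim e^{Cs}p_{t+s}$ for $s\ge0$.
\end{lem}

\begin{lem}\label{upper}
We have $\E[H_t^{j+1}]\lesssim n_t^j\,\E[H_t]$. If $\li<0$, this also holds with $1+N_0e^{\lambda t}$ in place of $n_t$.
\end{lem}

\begin{lem}\label{lower}
There is a constant $a_*\ge1$ such that, if $\lambda\ge a_*/\sqrt K$,
\[
\E\big[H_t(1+\lambda H_t)^{-5}\big]\lesssim\Big(\frac1{(K\lambda^2)^4}+\frac{e^{-\gamma\lambda t}}{(1+\lambda H_0)^4}\Big)\E\big[H_t(1+\lambda H_t)^{-1}\big].
\]
\end{lem}

We enlarge $a_*$ so that $e^{-a_*^2/(16b)}\le1/4$.

\begin{lem}\label{large}
If $\li\ge0$ and $t=t_K\to\infty$, then, given $N_t>0$, we have $N_t\to\infty$ and $N_t/H_t\to1$ in probability.
\end{lem}

\subsection{A many-to-one formula with competition}

Under $\hP$, let the spine solve $dX=-\sigma X\,dt+\sigma\,dB$, and let $\zeta_t$ be a cloud of $M_t$ other individuals. They move and reproduce as before, and die at rate $x^2/2+M_t/K$. In addition, an individual with trait $X_t$ joins the cloud at rate $2$. Initially $X_0$ has law $hZ_0/H_0$ and $\zeta_0=Z_0-\delta_{X_0}$. If $X^i$ denotes the lineage of an individual $i$ alive at time $t$, then
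\begin{equation}\label{mto}
\E\sum_ih(X^i_t)\,\Psi\big(X^i_{[0,t]},Z_t-\delta_{X^i_t}\big)=\hE\big[w_t\Psi(X_{[0,t]},\zeta_t)\big],\qquad w_t=H_0e^{\int_0^t(\lambda-M_u/K)du}.
\end{equation}
This is the construction of \cite{B,M}. To check it, apply the generator to $\sum_i\Psi(X^i,Z-\delta_{X^i})$. A birth from the marked individual changes its term by $2\{\Psi(x,\zeta+\delta_x)-\Psi\}+\Psi$. Its death removes the term, at rate $x^2/2+M/K$. All other events give the dynamics of the cloud. We obtain a Feynman-Kac formula with potential $1-x^2/2-M/K$, whose $h$-transform is \eqref{mto}.

Population sizes are dominated by Yule processes with immigration. This justifies Dynkin's formula for all the functions of polynomial growth used below.

\section{Feynman-Kac approach: an almost harmonic function}\label{s3}

\subsection{Poisson representation of the cloud}

For a function $G$ of a finite measure $\rho$, let $\nabla_xG$ be its derivative in the direction $\delta_x$. Define a function of the cloud by
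\[
[G](\delta_{x_1}+\dots+\delta_{x_M})=(1+\nabla_{x_1})\cdots(1+\nabla_{x_M})G(0).
\]
Then
\begin{equation}\label{bracket}
[e^{-\la\rho,f\ra}]=\prod_i(1-f(x_i)),\qquad[\la\rho,f\ra G](\zeta)=\sum_if(x_i)[G](\zeta-\delta_{x_i}).
\end{equation}
Write $y=\la\rho,h\ra$, $m=\la\rho,1\ra$, $\nu=2\|h\|$ and $D=1+\la\rho,\nabla\ra$. We only use mixtures of functions $\la\rho,f_1\ra\cdots\la\rho,f_i\ra e^{-\theta y}$ with $0\le\theta\le1/\nu$ and with coefficients depending on $(t,x)$.

\begin{lem}\label{gen}
If the $f_j$ and $Af_j$ are bounded, the generator of $(t,X_t,\zeta_t)$ with the potential $\lambda-M/K$ maps $[G]$ to $[\cG G]$, where
\[
\cG=\partial_t+\cL+\la\rho,(A-\lambda)\nabla\ra+\Big(\lambda-\frac mK\Big)D+\mathcal R,\qquad
\mathcal R=2\nabla_x+\la\rho,\nabla^2\ra-\frac{D(D-1)}K.
\]
Here $x$ is the trait of the spine and $\la\rho,\nabla^2\ra=\int\rho(dx')\nabla_{x'}^2$.
\end{lem}

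\begin{proof}
It suffices to treat $G=e^{-u}$ with $u=\la\rho,f\ra$, and then to differentiate and integrate with respect to $f$. Let $\Pi_i=\prod_{j\ne i}(1-f(x_j))$. Motion, births and natural deaths in the cloud contribute $\sum_i(f^2-Af)(x_i)\Pi_i=[\la\rho,f^2-Af\ra G]$. Immigration contributes $-2f(x)[G]$. Competition deaths and the potential $-M/K$ contribute
\[
\frac MK\Big(\sum_if(x_i)\Pi_i-[G]\Big)=\frac1K\big[\{u(1+m-u)-(m-u)\}G\big]=-\frac1K[mDG+D(D-1)G].
\]
Finally $\lambda+\la\rho,A\nabla\ra=\lambda D+\la\rho,(A-\lambda)\nabla\ra$.
\end{proof}

\subsection{An auxiliary Wright-Fisher diffusion}

When $\li\le0$ we need a correction to the growth rate. Define
\[
\begin{array}{lll}
\kappa=\int_0^\infty e^{\lambda r}S_r(1-h)\,dr,&v=2\int_0^\infty e^{-\lambda r}P_rg\,dr-2\kappa&\text{if }\li=0,\\[4pt]
\kappa=\int_0^\infty e^{\lambda r}S_r1\,dr,&v=-2\kappa&\text{if }\li<0,
\end{array}
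\]
and in both cases
\[
\tl=\lambda+\frac{\la\pi,v\ra}K,\qquad\chi=\int_0^\infty P_r(v-\la\pi,v\ra)\,dr.
\]
By \eqref{gap}, $\kappa$ is bounded, and $A\kappa$ equals $h-1$ or $-1$ respectively. Also $\cL\chi=\la\pi,v\ra-v$. The derivative $\chi'$ is bounded, by \eqref{Pg} and $|(P_r\kappa)'|\lesssim e^{-\sigma r}(1+r^{-1/2})$.

Let $s=T-t$. We define $q(s,y)$ and $\varphi(s,y)=q(s,y)/y$ as follows. Primes on these functions are derivatives in $y$.
\begin{itemize}
\item If $\li>0$, then $q=1-e^{-\theta_0y}$ with $\theta_0=1/\nu$.
\item If $\li<0$, then $q=e^{\tl s}y$.
\item If $\li=0$, then $q=\E[1-e^{-y\Theta_s}]$, where $\Theta$ is the diffusion on $[0,1/\nu]$ given by
\[
d\Theta=(\tl\Theta-b\Theta^2)\,ds+\sqrt{2\Theta(1-\nu\Theta)/K}\,d\widetilde B,\qquad\Theta_0=\theta_0.
\]
Using Lemma \ref{large}, we let $\theta_0\to0$ so slowly that $\theta_0\ge\tl/b$ and that, given $N_T>0$, $\theta_0H_T\to\infty$ in probability.
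\end{itemize}
In the last case $\varphi=\int_0^{1/\nu}e^{-\theta y}\P(\Theta_s>\theta)\,d\theta$, and It\^o's formula gives
\begin{equation}\label{pde}
\partial_s\varphi=(\tl-y/K)q'+(b-\nu y/K)q''.
\end{equation}
In all cases $\varphi$ and $q'$ are Laplace transforms of positive measures on $[0,1/\nu]$. Comparing signs in $q^{(k+1)}=y\varphi^{(k+1)}+(k+1)\varphi^{(k)}$ gives
\begin{equation}\label{cm}
y|\varphi^{(k+1)}|+|q^{(k+1)}|=(k+1)|\varphi^{(k)}|.
\end{equation}

\begin{lem}\label{phi}
Let $\li=0$, and put $\bar\theta=\lambda_++\e+\theta_0/(1+\theta_0s)$.
\begin{enumerate}
\item[(i)] $|\varphi^{(k)}|+|q^{(k+1)}|\lesssim(y+1/\bar\theta)^{-k}\varphi$.
\item[(ii)] If $\lambda\ge a_*/\sqrt K$ and $y_*=K\lambda/4$, then $q''\le-\frac\lambda{2b}q'$ on $[0,y_*]$, and for all $y$,
\begin{equation}\label{decay}
q'(y)\le2\big(1\vee(y/y_*)\big)e^{-\lambda(y\wedge y_*)/(4b)}\varphi(y).
\end{equation}
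\item[(iii)] For each $R$ there is $\gamma_R>0$ such that $|\varphi'|\ge\gamma_R\e\varphi$ when $s\ge2\sqrt K$ and $y\le Rn$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ratios $\varrho_k=\E[\Theta_s^{k+1}]/\E[\Theta_s^k]$ are nondecreasing in $k$ and at most $1/\nu$. For $k\ge1$, It\^o's formula gives
\begin{equation}\label{rk}
\frac{\varrho_k'}{\varrho_k}=\tl-b\big((k+1)\varrho_{k+1}-k\varrho_k\big)+\frac{k(k+1)}K\Big(\frac1{\varrho_k}-\nu\Big)-\frac{k(k-1)}K\Big(\frac1{\varrho_{k-1}}-\nu\Big).
\end{equation}
Hence $\varrho_k'\le\tl\varrho_k-b\varrho_k^2+C/K$, and $\varrho_k\lesssim\bar\theta$ by \eqref{ric}. Weighting by $e^{-\theta y}$ decreases moments. So $|\varphi^{(k)}|/\varphi$ is nonincreasing in $y$, and at $y=0$ it is $\varrho_1\cdots\varrho_k/(k+1)\lesssim\bar\theta^k$. Combine this with \eqref{cm}.

(ii) By \eqref{pde}, $q$ solves the backward equation of the diffusion on $[0,Kb/\nu]$ with generator $y(b-\nu y/K)\partial_y^2+y(\tl-y/K)\partial_y$. The smooth function $\partial_sq$ solves it too. It is nonpositive at $s=0$ since $b\theta_0\ge\tl$, so it stays nonpositive on that interval. On $[0,y_*]$ this gives $bq''\le-(\tl-y/K)q'\le-\lambda q'/2$. For \eqref{decay}, integrate between $u=(y\wedge y_*)/2$ and $2u$, and use $q'(y)\le q'(2u)$ and $q'(u)\le q(y)/u$.

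(iii) If $\lambda\ge a_*/\sqrt K$, then $y_*\asymp n\asymp1/\e$. By \eqref{decay}, $|\varphi'|/\varphi=(1-q'/\varphi)/y\ge1/(2y_*)$ at $y=y_*$. This suffices, because $|\varphi'|/\varphi$ is nonincreasing and, by \eqref{cm}, $y^2|\varphi'|/\varphi$ is nondecreasing.

Otherwise $n\lesssim\sqrt K$, and $\varrho_2\lesssim K^{-1/2}$ for $s\ge\sqrt K$. For such $s$, \eqref{rk} gives $\varrho_1'\ge2/K-C\varrho_1/(K\e)$. As $K\e\le\sqrt K$, we get $\varrho_1\gtrsim\e$ for $s\ge2\sqrt K$. By Jensen's inequality, $|\varphi'(y)|\ge|\varphi'(0)|e^{-y\varrho_2}\ge\frac12\varrho_1e^{-CR}\varphi(y)$.
\end{proof}

\subsection{The size of the error terms}

In the rest of this section $H=\la\zeta,h\ra$, and $\Omega$ is computed from the cloud. Adding the spine changes $M$ and $H$ by bounded amounts, which only affects constants. As $\theta h\le1/2$, we have $e^{-2\theta H}\le[e^{-\theta y}]\le e^{-\theta H}$. So, if $\Gamma$ is one of the functions $|\varphi^{(k)}|$ or $|q^{(k+1)}|$, and $\|f_j\|\le1$,
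\begin{equation}\label{compare}
\Gamma(2H)\le[\Gamma]\le\Gamma(H),\qquad\big|[\la\rho,f_1\ra\cdots\la\rho,f_i\ra\Gamma]\big|\le(2M)^i\Gamma(H).
\end{equation}
Since $q$ increases, $\varphi(H)/2\le[\varphi]\le\varphi(H)$. Define
\[
U(t)=\hE\big[w_t[\varphi]\big],\qquad\la\Psi\ra_t=\hE\big[w_t[\varphi]\Psi\big]/U(t),\qquad W=(1+|x|)\,\Omega\,(1+H/n_t),
\]
and define $\vartheta$, $\eta$ and $e(t)$ by the following table.
\[
\begin{array}{c|c|c|c}
&\vartheta&\eta&e(t)\\\hline
\li>0&(1+H)^{-1}&\vartheta+\e&\e^2+e^{-\gamma t}(1+H_0)^{-2}\\
\li=0&(H+1/\bar\theta)^{-1}&\vartheta+\e+(1+t)^{-1}&\e^2+(1+t)^{-2}+\theta_0^2(1+\theta_0s)^{-2}\\
\li<0&0&\e+(1+t)^{-1}&\e^2+(1+t)^{-2}
\end{array}
\]

\begin{lem}\label{avg}
For each $p$ and all $t\le T$, $\la1/h(X_t)\ra_t+\la W^p\ra_t\lesssim1$ and $\la W^p\eta^2\ra_t\lesssim e(t)$.
\end{lem}

\begin{proof}
First replace $[\varphi]$ by $(1+\theta H)^{-1}$, with $\theta\in[0,1]$. By \eqref{mto} and Lemma \ref{ratio}, the averages of $1/h(X_t)$ and of the powers of $\Omega$ are bounded, hence so are those of the powers of $|X_t|$. The moments of $H/n_t$ are bounded by Lemma \ref{upper}, because a decreasing weight can only lower them. Now $\varphi$ is comparable to a positive mixture of these weights, since $1-e^{-u}\asymp u/(1+u)$. This proves the first claim.

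It remains to bound $\la W^p\vartheta^2\ra_t$. When $\li=0$, the bound $\vartheta\le\bar\theta$ suffices unless $\lambda\ge a_*/\sqrt K$ and $\bar\theta\le3\lambda$. In that case, and also when $\li>0$, we have $\vartheta\lesssim\lambda/(1+\lambda H)$ and
\[
\frac{\varphi(0)}{1+\lambda y}\lesssim\varphi(y)\lesssim\Big(1+\frac yn\Big)\frac{\varphi(0)}{1+\lambda y}.
\]
This is clear for $\li>0$. For $\li=0$, the lower bound follows from $|\varphi'|\lesssim\lambda\varphi$ and the monotonicity of $q$, and the upper bound by integrating $q'(y)\le\varphi(0)e^{-\lambda(y\wedge y_*)/(2b)}$. The Cauchy-Schwarz inequality for the weight $(1+\lambda H)^{-1}$ and Lemma \ref{lower} now give
\[
\la W^p\vartheta^2\ra_t\lesssim(K\lambda)^{-2}+\lambda^2e^{-\gamma\lambda t/2}(1+\lambda H_0)^{-2}\lesssim e(t).\qedhere
\]
\end{proof}

A \emph{monomial} is a function $a(x)K^{-l}\la\rho,f_1\ra\cdots\la\rho,f_i\ra\Gamma(s,y)$, where $|a(x)|\le1+|x|$, $\|f_j\|\le1$, $\Gamma$ is $\varphi^{(k)}$ or $q^{(k+1)}$, and the \emph{degree} $d=k+l-i$ is nonnegative. The \emph{order} of a $\varphi$-monomial is $d$. The order of a $q$-monomial is $d+\min(i,l)$ if $\li\le0$, and $d+2$ if $\li>0$.

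\begin{lem}\label{mono}
A monomial $G$ of order $j$ satisfies $|[G]|\lesssim W^p\eta^j[\varphi]$ for some $p$.
\end{lem}

\begin{proof}
Use \eqref{compare} and $|\Gamma(H)|\lesssim\vartheta^k\varphi(H)$. Pair $l_1=\min(i,l)$ factors $M$ with factors $1/K$, and the other factors $M$ with factors $\vartheta$. Each pair is $O(W)$, and the $d$ remaining factors are $O(\eta)$. This settles $\varphi$-monomials. For $\li>0$, the exponential decay of $q'$ supplies two more factors $\vartheta$.

For $\li\le0$ we have $M/K\lesssim Wn_t/K\lesssim W(\lambda_++\eta)$. This settles $q$-monomials if $\lambda<a_*/\sqrt K$. Otherwise we need
$\lambda^{j'}|q^{(k+1)}(H)|\lesssim W\eta^{j'}\vartheta^k\varphi(H)$ for $j'\le l_1$. If $H\le1/\lambda$, this holds since $\lambda\lesssim\vartheta$. If $H>1/\lambda$, then $\vartheta\asymp1/H$. We then use $|q^{(k+1)}(H)|\lesssim H^{-k}q'(H/2)$, the bound \eqref{decay}, and $\lambda^{j'}e^{-\gamma\lambda(H\wedge n)}\lesssim(H\wedge n)^{-j'}\lesssim\eta^{j'}$.
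\end{proof}

\subsection{Computation of the correctors}

For a function $a$ of the trait, let $\cB_a=2a(x)\varphi'+\la\rho,ha\ra\varphi''$. With $\kappa_r=\int_0^re^{-\lambda u}S_{r-u}1\,du\ge0$, define
\begin{equation}\label{psi}
\psi=\varphi+\ind_{\li\ge0}\int_0^\infty\Big(e^{-\lambda r}+\frac{\la\rho,\kappa_r\ra}K\Big)\cB_{P_rg}\,dr+\ind_{\li\le0}\,\frac{\chi(x)-\la\rho,\kappa\ra}K\,q'.
\end{equation}
The integral converges by \eqref{Pg}, since $\lambda\ge-\sigma/2$ and $\|\kappa_r\|\lesssim re^{\sigma r/2}$ when $\li\ge0$.

\begin{prop}\label{harm}
For some $p$,
\begin{equation}\label{err}
|[\cG\psi]|\lesssim W^p\eta^2[\varphi],\qquad|[\psi-\varphi]|+|\partial_x[\psi]|+|[\cG\varphi]|\lesssim W^p\eta[\varphi].
\end{equation}
Moreover, for each $R$ there is $\gamma_R>0$ such that, uniformly in $x\in I$, $s\ge2\sqrt K$ and the cloud,
\begin{equation}\label{sign}
\partial_x[\psi]\le\big(-\gamma_R\ind_{H\le Rn}+o(1)\big)\e[\varphi].
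\end{equation}
\end{prop}

\begin{proof}
Write $\equiv$ for equality up to bounded multiples of monomials of order at least $2$. The operator $\mathcal R$ raises the degree by one, $D$ preserves it, and both map $q$-monomials to sums of $q$-monomials. Multiplication by $m/K$ or $y/K$ preserves the degree and raises $\min(i,l)$ by one.

\medskip\noindent\textbf{Step 1: $\li=0$.} We have $D\varphi=q'$, $D(D-1)\varphi=yq''$ and $q''=2\varphi'+y\varphi''$. So Lemma \ref{gen} and \eqref{pde} give exactly
\begin{equation}\label{c0}
\cG\varphi=\cB_g-\frac{\la\rho,1-h\ra+\la\pi,v\ra}Kq'+\frac{\nu-1}Kyq'',
\end{equation}
and the last term has order $2$.

Put $\cB^\circ_a=2aq''+\la\rho,ha\ra q'''$, a sum of $q$-monomials of degree $1$. Then $D\cB_a=\cB_a^\circ-\cB_a$ and $D(\la\rho,f\ra\cB_a)=\la\rho,f\ra\cB_a^\circ$. Differentiating \eqref{pde} in $y$ gives $\partial_t\cB_a\equiv-\lambda\cB_a^\circ+2aq'/K$, and all terms of $\partial_t\cB_a$ are $q$-monomials of degree at least $1$. Since $(A-\lambda)(ha)=h\cL a$, we obtain
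\begin{align}
\cG\cB_a&\equiv\cB_{\cL a}-(\lambda-m/K)\cB_a+2aq'/K,\label{c1}\\
\cG\big(K^{-1}\la\rho,f\ra\cB_a\big)&\equiv K^{-1}\big(\la\rho,(A-\lambda)f\ra\cB_a+\la\rho,f\ra\cB_{\cL a}\big).\label{c2}
\end{align}
Next, $\partial_tq'=D\partial_t\varphi$ equals $-\lambda Dq'$ plus $q$-monomials of order at least $1$, and $D(\la\rho,f\ra q')=\la\rho,f\ra(q'+Dq')$. Hence
\begin{equation}\label{c3}
\cG\big(K^{-1}\la\rho,\kappa\ra q'\big)\equiv K^{-1}\big(\la\rho,A\kappa\ra+2\kappa(x)\big)q',\qquad\cG\big(K^{-1}\chi q'\big)\equiv K^{-1}(\cL\chi)q'.
\end{equation}
Here $2\kappa(x)q'/K$ is the only term produced by $\mathcal R$ whose order is less than $2$.

As $\partial_r\kappa_r=e^{-\lambda r}+(A-\lambda)\kappa_r$, \eqref{c1} and \eqref{c2} show that $\cG$ maps the integrand in \eqref{psi} to its derivative in $r$, plus $2e^{-\lambda r}(P_rg)q'/K$, plus errors of order at least $2$. By \eqref{Pg}, the coefficients of these errors are $O((1+r)e^{-\sigma r/2})$. Therefore $\cG$ applied to the integral is
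\[
\equiv-\cB_g+K^{-1}(v+2\kappa)q'.
\]
By \eqref{c3}, $\cG$ applied to the last term of \eqref{psi} is
\[
\equiv K^{-1}\big(\la\pi,v\ra-v+\la\rho,1-h\ra-2\kappa\big)q'.
\]
Adding \eqref{c0} gives $\cG\psi\equiv0$.

\medskip\noindent\textbf{Step 2: the other cases.} If $\li>0$, nothing depends on $t$ and all $q$-monomials have order at least $2$. Then $\cG\varphi\equiv\cB_g$, the relations \eqref{c1} and \eqref{c2} hold, and $\cG\psi\equiv0$. If $\li<0$, then $q'=\varphi$ does not depend on $\rho$, $\cG\varphi=-K^{-1}(m+\la\pi,v\ra)q'$, and \eqref{c3} holds. Again $\cG\psi\equiv0$.

In all three cases $\psi-\varphi$, $\partial_x\psi$ and $\cG\varphi$ consist of monomials of order at least $1$. As $\eta\lesssim1$, Lemma \ref{mono} gives \eqref{err}.

\medskip\noindent\textbf{Step 3: the sign.} If $\li<0$, then $-\chi'$ is a positive mixture of derivatives of bumps. So $\chi'\le-\gamma$ on $I$, and \eqref{sign} follows from $\e\asymp1/K$. If $\li\ge0$, then $(P_rg)'>0$ on $I$ and $[\la\rho,\kappa_r\ra\varphi']\le0$. So the integral contributes at most $\gamma[\varphi']\le-\gamma|\varphi'(2H)|$ to $\partial_x[\psi]$. We apply Lemma \ref{phi}(iii), whose conclusion is immediate when $\li>0$. When $\li=0$ the remaining term is $O([\varphi]/K)$, and $1/K=o(\e)$.
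\end{proof}

\section{A spinal approach to the surviving lineage}\label{s4}

\subsection{The weighted spinal process}

Let $\Phi_t=\hE[w_t[\varphi]\mid X]$, which depends only on $X_{[0,t]}$. Let $\bQ_t$ be the law on $C([0,T],\R)$ with density $\Phi_t/U(t)$ with respect to the law of $X$. Under $\bQ_t$ the path follows the Ornstein-Uhlenbeck dynamics after time $t$. For $t_1\le t_2\le T$, put
\[
\delta(t_1,t_2)=\int_{t_1}^{t_2}e(t)\,dt+\sup_{[t_1,t_2]}e.
\]
If $t_1\to\infty$, then $\delta(t_1,t_2)=\e^2(t_2-t_1)+o(1)$.

\begin{prop}\label{bulk}
We have $\|\bQ_{t_2}-\bQ_{t_1}\|_{TV}\lesssim\sqrt\delta$, where $\delta=\delta(t_1,t_2)$. If $\delta$ is below a small constant, then also $U(t)\asymp U(t_1)$ on $[t_1,t_2]$.
\end{prop}

\begin{proof}
We may assume that $\delta$ is small. Let $\Lambda_t=\hE[w_t[\psi]\mid X]$. The noises driving the cloud are independent of $B$. It\^o's formula and Lemma \ref{gen} therefore give
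\begin{equation}\label{filter}
d\Lambda_t=\alpha_t\,dt+\beta_t\,dB_t,\qquad\alpha_t=\hE\big[w_t[\cG\psi]\mid X\big],\quad\beta_t=\sigma\hE\big[w_t\partial_x[\psi]\mid X\big].
\end{equation}
Since $\varphi$ does not depend on $x$, the process $\Phi$ is absolutely continuous, with $\Phi'_t=\hE[w_t[\cG\varphi]\mid X]$. Put $V_t=\hE[w_tW^{2p}\eta^2[\varphi]\mid X]$. By \eqref{err}, the Cauchy-Schwarz inequality and Lemma \ref{avg},
\begin{equation}\label{V}
|\alpha|\lesssim V,\qquad|\Lambda-\Phi|+|\beta|+|\Phi'|\lesssim\sqrt{\Phi V},\qquad\hE V_t\lesssim e(t)U(t).
\end{equation}
Thus $\hE\Lambda_t=(1+O(\sqrt{e(t)}))U(t)$, and its derivative is $O(e(t)U(t))$. Gronwall's lemma gives $U(t)\asymp U:=U(t_1)$.

Below, suprema and integrals are over $[t_1,t_2]$. By \eqref{V}, $\Phi\lesssim|\Lambda|+V$, and $\sqrt\Phi$ varies by at most $C(\int V)^{1/2}$ over any interval of length at most $1$. Averaging over $[t-1,t]$, or comparing with time $t_1$ if $t<t_1+1$, we get
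\[
\sup\Phi\lesssim\Phi_{t_1}+\sup|\Lambda|+\int V.
\]
Let $\Delta=\hE\sup|\Lambda-\Lambda_{t_1}|$, which is finite. The Burkholder-Davis-Gundy inequality gives
\[
\Delta\lesssim\hE\int V+\Big(\hE\sup\Phi\Big)^{1/2}\Big(\hE\int V\Big)^{1/2}\lesssim\delta U+\sqrt{(U+\Delta)\delta U}.
\]
Hence $\Delta\lesssim\sqrt\delta\,U$, and so $\hE|\Phi_{t_2}-\Phi_{t_1}|\lesssim\sqrt\delta\,U$. It remains to normalize.
\end{proof}

\subsection{Return to the uniformly sampled individual}

Let $\bM$ be the law of the sampled lineage in forward time, given $N_T>0$. Let $\bO$ be the law of the stationary Ornstein-Uhlenbeck process on $(-\infty,T]$. If $\li\ge0$, put $\Xi_r=1/h(X_T)$. If $\li<0$, put $\Xi_r=\omega_r/(h(X_T)\E[\omega])$, where $\omega_r$ is \eqref{omega} evaluated on the path $X_{T-s}$, with the time integral restricted to $[0,r]$. Since $\pi/h=F$, reversibility shows that $\bL$ is the time reversal of $\Xi_\infty\bO$.

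We claim that, as $K,r\to\infty$,
\begin{equation}\label{zr}
\bO|\Xi_r-\Xi_\infty|\to0,\qquad z_r(x):=\bO(\Xi_r\mid X_{T-r}=x)=1+\frac{o(1)}{h(x)}\quad\text{uniformly in }x.
\end{equation}
For $\li\ge0$ this is \eqref{gap}, as $z_r=S_r1/h$. For $\li<0$ we have $f^u_s\le e^{\lambda s}S_s1\lesssim e^{\lambda s}$, so $\omega\asymp1$ and $|\omega_r-\omega_\infty|\lesssim e^{\lambda r}$. Hence $z_r=P_{r/2}z_{r/2}+o(1)/h$ and $\la\pi,z_{r/2}\ra\to1$. We conclude by applying \eqref{gap} to the bounded function $hz_{r/2}$.

\begin{prop}\label{tip}
If $r=r_K\to\infty$ slowly enough, then $\|\bM-\Xi_r\bQ_{T-r}\|_{TV}\to0$.
\end{prop}

\begin{proof}
By \eqref{zr} and Lemma \ref{avg}, the mass of $\Xi_r\bQ_{T-r}$ tends to $1$. By \eqref{gap} and the same lemma,
\begin{equation}\label{UI}
\bQ_{T-r}\big(1/h(X_T);\,h(X_T)<1/R\big)\le F(h<1/R)+Ce^{-\sigma r}.
\end{equation}

Suppose that $\li\ge0$. At time $T$, $[\varphi]=\int_0^{\theta_0}\prod_j(1-\theta h(x_j))\,d\theta$. Given $N_T>0$, we have $\theta_0H_T\to\infty$ and $N_T/H_T\to1$. Hence, by \eqref{mto},
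\[
U(T)=\E\Big[1-\prod_i\big(1-\theta_0h(X^i_T)\big)\Big]\sim p_T,
\]
and $\max_i|N_T[\varphi](Z_T-\delta_{X^i_T})-1|\to0$ in conditional probability. This maximum is $O(\Omega_T)$, so it tends to $0$ in conditional mean by Lemma \ref{ratio}. By \eqref{mto}, $\|\bM-\Xi_r\bQ_T\|_{TV}\to0$. Proposition \ref{bulk} gives $\|\bQ_T-\bQ_{T-r}\|_{TV}\to0$. With \eqref{UI}, the positive part of $\Xi_r\bQ_{T-r}-\Xi_r\bQ_T$ thus has vanishing mass. Both measures have mass $1+o(1)$, so the negative part vanishes too.

Suppose that $\li<0$, so that $\varphi$ is a function of time only. Run $(X,\zeta)$ on $[T-r,T]$ with the dynamics of $\hP$, the past having law $\la\cdot\ra_{T-r}$. Then $X$ has law $\bQ_{T-r}$. By \eqref{mto}, $\bM$ is its law after weighting by
\[
\frac{\exp(-\int_{T-r}^TM_t\,dt/K)}{h(X_T)(1+M_T)}
\]
and normalizing. Lemmas \ref{ratio} and \ref{upper} give $\la M\ra_{T-r}\lesssim1+N_0e^{\lambda(T-r)}$. The probability that the cloud of time $T-r$ has a descendant at $T$ is therefore $O(e^{\lambda r}+N_0e^{\lambda T})=o(1)$. The mean of $\int_{T-r}^TM_t\,dt/K$ is at most $C(r)/K$, and so is the mean number of competition deaths in the families that immigrate after $T-r$. For slowly growing $r$, we may thus drop the exponential and replace $M_T$ by the size $M^\circ$ of these families without competition. By \eqref{UI} the error is $o(1)$. Finally, immigration being Poissonian,
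\[
\hE\Big[\frac1{1+M^\circ}\,\Big|\,X\Big]=\int_0^1\hE\big[(1-u)^{M^\circ}\mid X\big]\,du=\omega_r.\qedhere
\]
\end{proof}

\subsection{The time reversed lineage and its horizon}

\begin{proof}[Proof of Theorem \ref{main}]
Take $r\to\infty$ as in Proposition \ref{tip}, with $r\le(T-L)/3$ and $r=o(K)$.

\medskip\noindent\textbf{Step 1: upper bound.} We may replace $L$ by $L\vee r$, which does not change $\ell$. Put $t_0=T-L$ and $t_1=t_0-r\to\infty$. By Lemma \ref{avg}, $X_{t_1}$ is tight under $\bQ_{t_1}$. So the restrictions of $\bQ_{t_1}$ and $\bO$ to $[t_0,T]$ are at distance $o(1)$. By Proposition \ref{bulk}, these restrictions satisfy
\begin{equation}\label{close}
\sup_{t_0\le t\le T}\|\bQ_t-\bO\|_{TV}\le C\sqrt\ell+o(1).
\end{equation}
The laws $\bQ_{T-r}$ and $\bO$ have the same dynamics after $T-r$, and $1/h(X_{T-r})$ has bounded mean under both. By \eqref{zr}, on $[t_0,T]$,
\[
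\|\Xi_r\bQ_{T-r}-\Xi_\infty\bO\|_{TV}\le\|\bQ_{T-r}-\bO\|_{TV}+o(1).
\]
Proposition \ref{tip} and time reversal give the upper bound.

\medskip\noindent\textbf{Step 2: lower bound.} The distance is nondecreasing in $L$. It thus suffices to treat $0<\ell\le\ell_0$ for a small constant $\ell_0$. Put $t_2=T-L/2\le T-r$ and
\[
a_t=L^{-1/2}\int_{t_0}^{t\wedge t_2\wedge\tau}\ind_I(X_u)\,dB_u,
\]
where $\tau$ is the time at which $|a|$ reaches $1$. Since $dB=dX/\sigma+X\,dt$, the variable $a_T$ is a function of $X_{[t_0,t_2]}$, bounded by $1$. It is defined almost surely under all the laws considered, as they are absolutely continuous with respect to $\bO$ on that interval. We have $\bO(a_T)=0$. By \eqref{zr} and Proposition \ref{tip}, it is enough to prove that $\bQ_{T-r}(a_T)\le-\gamma\sqrt\ell+o(1)$.

By \eqref{filter}, \eqref{V} and It\^o's formula for $a_t\Lambda_t$,
\begin{equation}\label{test}
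\bQ_{T-r}(a_T)=\frac1{\sqrt L\,U(T-r)}\int_{t_0}^{t_2}\hE\big[\beta_t;\,t<\tau,\ X_t\in I\big]\,dt+O(\ell)+o(1).
\end{equation}
Now $\bO(\tau\le t_2)\le\bO(a_T^2)\le\pi(I)/2$. For $\ell_0$ small, \eqref{close} therefore gives $\bQ_t(t<\tau,X_t\in I)\ge\pi(I)/3$ for $t\in[t_0,t_2]$. When $t\ge t_0+L/4$ we have $n_t\le2n$. By Lemma \ref{avg}, we can then fix $R$, independent of $\ell$, so that $\la\ind_{H>Rn}\ra_t\le\pi(I)/6$.

As $T-t_2\ge2\sqrt K$, \eqref{sign} applies. The integrand in \eqref{test} is at most $o(\e)U(t)$ on $[t_0,t_2]$, and at most $-\gamma\e U(t)$ on the second half of this interval. Hence
\[
\bQ_{T-r}(a_T)\le-\gamma\sqrt\ell+C\ell+o(1),
\]
which is the required bound if $\ell_0$ is small. The equivalence in the theorem follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Only $\li<0$ needs attention. Apply the theorem with $L=0$. Up to $o(1)$, the sampled trait has density $\E[\omega\mid\widehat Y_0=x]/\E[\omega]$ with respect to $F$. The denominator stays bounded away from $1$. The numerator tends to $1$ as $|x|\to\infty$, uniformly in $K$, because $0\le1-\omega\le2\int_0^\infty e^{\lambda s}S_s1(\widehat Y_s)\,ds$ and the $S_s1$ are uniformly bounded bumps. So the law of the sampled trait stays away from $F$.
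\end{proof}

\begin{rem}\label{rem}
In the setting of \cite{CHMT}, where $\lambda>0$ and $T$ are fixed and $Z_0/K\to\lambda F$, no time is needed to forget the initial state. Indeed $H_0\to\infty$, so $\delta(0,T)\to0$. The conclusion of Lemma \ref{large} holds at time $T$, by Step 2 of its proof run from time $0$ and $\la F,S_T1\ra=1$. Tightness of $Z_0S_T/H_0$ replaces \eqref{UI}. The proof of Proposition \ref{tip} then gives $\|\bM-\bQ_0/h(X_T)\|_{TV}\to0$ on the whole of $[0,T]$. Here $\bQ_0$ is the Ornstein-Uhlenbeck law started from $hZ_0/H_0$, which converges weakly to $\pi$. Time reversal gives the weak convergence of $\widehat Y^K$ to \eqref{OU}.
\end{rem}

\appendix

\section{Moment estimates: proofs of Lemmas \ref{ratio}--\ref{lower}}

Let $\mathcal A$ be the generator of $Z$, and let $N,H$ refer to the whole population. Since $Ah=\lambda h$ and $h'^2+(1+x^2)h^2\lesssim h$, Taylor's formula gives
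\begin{equation}\label{taylor}
\mathcal Af(H)=\Big(\lambda-\frac{N-1}K\Big)Hf'(H)+O\Big(\Big(1+\frac NK\Big)H\sup_{y\ge0,\,|y-H|\le\|h\|}|f''(y)|\Big).
\end{equation}
For a function $f$ of the trait with values in $[0,1]$, put $\Upsilon_f=1-\prod_i(1-f(x_i))$. As in Lemma \ref{gen},
\begin{equation}\label{prod}
\mathcal A\Upsilon_f=\sum_i\Big(Af-f^2-\frac{N-1}Kf\Big)(x_i)\prod_{j\ne i}(1-f(x_j)).
\end{equation}

\begin{proof}[Proof of Lemma \ref{ratio}]
Let $\Psi=H(1+\theta H)^{-k}$ and $G=(1+H)^{-j}(1+\theta H)^{-k}$. By \eqref{taylor},
\[
|\mathcal A\Psi|\le C_1(1+N/K)\Psi,\qquad|\mathcal AG|\le C_1(1+N/K)G.
\]
Fix an integer $l\ge j\vee(2C_1+2)$ and put
\[
\Psi_-=(1+N/K)^{-l}\Psi,\qquad\Psi_+=N^{j+1}(1+N/K)^lG.
\]
Then $\Psi_-\le\Psi$ and $N\Omega^j(1+\theta H)^{-k}\lesssim\Psi_+$.

A birth decreases $(1+N/K)^{-l}$ by a fraction at most $l/(K+N)$, and a death increases it by at least that fraction. Also $\sum_i\Psi(H+h(x_i))\le(N+1)\Psi$ and $\sum_i\Psi(H-h(x_i))\ge(N-1)\Psi$. Discarding the favourable effect of natural deaths on the first factor of $\Psi_-$, we get
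\[
\mathcal A\Psi_-\ge\Big(-C_1\Big(1+\frac NK\Big)-l\frac{N+1}{K+N}+l\frac{(N-1)^2}{K(K+N)}\Big)\Psi_-\ge-C_2\Psi_-,
\]
because $(N-1)^2/(K+N)\ge N-K-2$.

At each jump, $G$ and $N^{j+1}(1+N/K)^l$ move in opposite directions, so the cross term in $\mathcal A\Psi_+$ is nonpositive. A birth increases the latter factor by a fraction $O(1/N)$. A death decreases it by a fraction at least $1/N$, and also at least $l/(2(K+N))$. We use the first bound for natural deaths and the second for competition. For any $R$ we have $\sum_ix_i^2/2\ge RN-C_RH$, whence
\[
\mathcal A\Psi_+\le(C-R-N/K+C_RH/N)\Psi_+.
\]
Take $R=C+C_2+2$. The bracket is at most $-C_2-1$ unless $N\lesssim H$ and $N\lesssim K$, in which case $\Psi_+\lesssim\Psi_-$. Thus $\mathcal A\Psi_+\le-(C_2+1)\Psi_++C\Psi_-$. The ratio $\varrho=\E\Psi_+/\E\Psi_-$ satisfies $\varrho'\le-\varrho+C$, and $\varrho(0)\lesssim1$ by (H). This proves the first claim.

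For $k=\theta=1$ we have $\Omega^j\ind_{N>0}\lesssim\Psi_+$ and $\Psi_-\le\ind_{N>0}$. Hence $\E[\Omega_t^j;N_t>0]\lesssim\E\Psi_-(Z_t)\le p_t$. The bound $\mathcal A\Psi_-\ge-C_2\Psi_-$ then gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
By H\"older's inequality we may take $j$ large. Write $\E^*[\,\cdot\,]=\E[H_t\,\cdot\,]/\E[H_t]$ and $\varrho=\E^*[H^j]^{1/j}$. Lemma \ref{ratio} gives $\E^*[N]\lesssim K$. With the Cauchy-Schwarz inequality it also gives $\E^*[N]\le C_3(1+\varrho)$, where $C_3$ does not depend on $j$. Apply \eqref{taylor} to $H^{j+1}$, use $\mathcal AH=(\lambda-(N-1)/K)H$, and bound $C(1+H)^{j-1}\le H^j+C'$ in the part of the remainder that is multiplied by $N/K$. This gives
\[
(\varrho^j)'\le j\lambda\varrho^j-\frac jK\E^*[NH^j]+\frac{j+1+\E^*[N]}K\varrho^j+C(1+\varrho)^{j-1}.
\]
Here $\E^*[NH^j]\ge\varrho^{j+1}/\|h\|$. For $j>2C_3\|h\|$ we obtain $\varrho'\le\lambda\varrho-\gamma\varrho^2/K+C$ whenever $\varrho\ge1$. Since $\varrho(0)=H_0\lesssim K$, \eqref{ric} gives $\varrho\lesssim n_t$. If $\li<0$, drop the quadratic term to get $\varrho\lesssim1+H_0e^{\lambda t}$.
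\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $\theta$ be a small constant multiple of $\lambda$, and put $\Psi_k=\theta H(1+\theta H)^{-k}$ and $G=(1+\theta H)^{-4}$. By \eqref{taylor},
\begin{equation}\label{GG}
\mathcal AG\le-(3\lambda-CN/K)\Psi_5,\qquad\mathcal A\Psi_1\ge-C(N/K)\Psi_2.
\end{equation}
Choose $\gamma_0>0$ such that $\gamma_0(2-x^2/2)\le h^2$ on $\R$. Set $R=2\|h\|/\gamma_0$ and $f=R\lambda h+\gamma_0R^2\lambda^2$. Then $Af-f^2\le-\gamma_0R^2\lambda^2/2$. Let $J=G\Upsilon_f$ if $\|f\|\le1/2$. Otherwise $\lambda\gtrsim1$, and we let $J=G\ind_{N>0}$. In both cases
\[
\Psi_5\lesssim J\lesssim\lambda N(1+\theta H)^{-5},
\]
where in the first case we use $1-e^{-R\lambda H}\le\Upsilon_f\le1\wedge C\lambda N$. So $\E J\asymp\E\Psi_5$ by Lemma \ref{ratio}.

In the first case \eqref{prod} gives $G\mathcal A\Upsilon_f\le-\gamma\lambda^2NG(1-\Upsilon_f)\le-\gamma'\lambda\Psi_5(1-\Upsilon_f)$. The cross term in $\mathcal AJ$ is nonpositive, as $G$ and $\Upsilon_f$ move in opposite directions under jumps and under changes of any $h(x_i)$. In the second case $\mathcal AJ\le\mathcal AG$. Either way,
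\[
\mathcal AJ\le-(\gamma\lambda-CN/K)\Psi_5.
\]
Now $N/K\lesssim\Omega(1+\theta H)/(K\lambda)$. Young's inequality and \eqref{GG} give
\[
\mathcal AJ\le-\frac{\gamma\lambda}2\Psi_5+C\lambda\Big(\frac\Omega{K\lambda^2}\Big)^4\Psi_1,\qquad\mathcal A\Psi_1\ge-\frac{C\Omega}{K\lambda}\Psi_1.
\]
By Lemma \ref{ratio}, $\varrho=\E J/\E\Psi_1$ satisfies
\[
\varrho'\le-\lambda\Big(\gamma-\frac C{K\lambda^2}\Big)\varrho+\frac{C\lambda}{(K\lambda^2)^4},\qquad\varrho(0)\lesssim(1+\lambda H_0)^{-4}.
\]
The lemma follows if $a_*$ is large.
\end{proof}

\section{Proof of Lemma \ref{large}}

\noindent\textbf{Step 1: $N_t\to\infty$.} If $\li>0$, Lemmas \ref{ratio} and \ref{lower} give, for each $R$,
\[
\P(0<N_t\le R)\le C_R\,\E[N_t(1+\lambda H_t)^{-5}]=o(p_t).
\]

Let $\li=0$. We use Kolmogorov-type bounds for \eqref{KPP}; for sharp versions at $\lambda=0$, see \cite{CMS}. Fix a large $s$, and take $K$ so large that $|\lambda|\le1/s$. The implied constants below do not depend on $s$.

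The function $\alpha_r=\la F,f^1_r\ra$ satisfies $\alpha'=\lambda\alpha-\la F,(f^1)^2\ra\le\lambda\alpha-\alpha^2$. For $r\le2s$ we therefore have $\alpha_r\lesssim1/(1+r)$. Since $f^1_r\lesssim S_{r/2}f^1_{r/2}$, \eqref{gap} gives $\|f^1_r\|\lesssim1/(1+r)$, and then $|\alpha'_r|\lesssim(1+r)^{-2}$. Choose a constant $r_0$ with $f^1_{r_0}\le1/2$. By comparison $f^1_{r+r_0}\le f^{1/2}_r\le f^1_r$, so $\la F,f^1_{s/2}-f^{1/2}_{s/2}\ra\lesssim s^{-2}$. The difference $f^1-f^{1/2}$ is a subsolution of $\partial_rf=Af$, so we can apply \eqref{gap} once more. Also $\theta(r)h$ is a subsolution of \eqref{KPP} when $\theta'=\lambda\theta-\|h\|\theta^2$. These two facts give
\begin{equation}\label{kolm}
0\le f^1_s-f^{1/2}_s\lesssim s^{-2},\qquad f^{1/2}_r\ge\frac{\gamma h}{1+r}\quad(r\le s).
\end{equation}

For $u\in\{1/2,1\}$, apply \eqref{prod} with $f=f^u_{t-r}$ at the times $r\in[t-s,t]$. Only the competition term remains. By \eqref{kolm} it is at most $C(s)K^{-1}\Omega^2\ind_{N>0}$ in absolute value. Lemma \ref{ratio} then gives
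\[
\E[1-(1-u)^{N_t}]=\E\Upsilon_{f^u_s}(Z_{t-s})+o(p_t).
\]
Write $N,H$ for the values at time $t-s$. The case $u=1$ gives $p_t\gtrsim\E[1-e^{-\gamma H/s}]\gtrsim s^{-1}\E[H/(1+H/s)]$. Subtracting the two cases and using \eqref{kolm} and Lemma \ref{ratio}, we get
\[
\E[2^{-N_t};N_t>0]\lesssim s^{-2}\E[Ne^{-\gamma H/s}]+o(p_t)\lesssim s^{-2}\E\Big[\frac H{1+H/s}\Big]+o(p_t)\lesssim\frac{p_t}s+o(p_t).
\]
Let $K\to\infty$ and then $s\to\infty$.

\medskip\noindent\textbf{Step 2: $N_t/H_t\to1$.} Fix $s$. Given $N_{t-s}>0$, Step 1 gives $N_{t-s}\to\infty$, and Lemma \ref{ratio} bounds the moments of $\Omega_{t-s}$ independently of $s$. Restart the process from a state $z$ of size $N\to\infty$ with $\Omega$ bounded. For $f\in\{1,h\}$,
\[
\xi_r\la Z_r,S_{s-r}f\ra,\qquad\xi_r=\exp\int_0^r\Big(\frac{N_u-1}K-\lambda\Big)du,
\]
is a local martingale on $[0,s]$. By comparison with a Yule process, the maximal population size and the number of jumps are $O(N)$ in probability. So $\xi$ is bounded in probability. The functions $S_rf$ and their derivatives are bounded, so the quadratic variation is $O(N)$ in probability. Hence $\xi_s\la Z_s,f\ra=\la z,S_sf\ra+o(N)$ in probability.

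Thus the population survives up to time $t$ with conditional probability tending to $1$, and \eqref{gap} gives $N_t/H_t=1+O(e^{-\sigma s}\Omega_{t-s})+o(1)$. Letting $s\to\infty$ completes the proof.\qed

\end{document}
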